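\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Symmetry without sign conditions]{Symmetry results for $p$-Laplacian systems without sign conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove symmetry and monotonicity of positive solutions to cooperative $p$-Laplacian systems with first order terms and sign-changing Lipschitz nonlinearities, in bounded domains with no boundary regularity. Nothing more is required when all the exponents lie in $(1,2]$. Larger exponents are allowed if the corresponding source does not degenerate together with the gradient. For every $p>2$ we show that symmetry can be lost when this condition fails at a single point. For exponents in $(1,2)$ we also prove the radial symmetry of ground states in $\R^N$.
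\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine for which exponents the symmetry theory of semilinear cooperative systems extends, with no sign condition on the nonlinearities, to the quasilinear system
\begin{equation}\label{S}\tag{$\mathcal S$}
\begin{cases}
-\Delta_{p_i}u_i=f_i(x,u,|\n u_i|)&\text{in }\Omega,\\
u_i>0&\text{in }\Omega,\\
u_i=0&\text{on }\pa\Omega.
\end{cases}
\end{equation}
Here $i=1,\dots,m$, $u=(u_1,\dots,u_m)$, $p_i>1$, $\Delta_pv=\diver(|\n v|^{p-2}\n v)$, and $\Omega$ is a bounded domain of $\R^N$, $N\ge2$. By a solution we mean a weak solution with $u_i\in C(\ov\Omega)\cap C^1(\Omega)$ and $\n u_i\in L^\infty(\Omega)$.

For the Laplacian, the moving plane method of Alexandrov and Serrin \cite{Se} gives the symmetry of positive solutions whatever the sign of the nonlinearity. This is due to Gidas, Ni and Nirenberg \cite{GNN} for equations and to Troy \cite{Troy} for cooperative systems. Nonsmooth domains are treated in \cite{BN,dF}, and systems in the whole space by Busca and Sirakov \cite{BS}.

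For the equation $-\Delta_pu=f(u)$ with $1<p<2$, Damascelli and Pacella \cite{DP} proved symmetry for every locally Lipschitz $f$. Their argument moves planes in a whole neighbourhood of the given direction, and for this reason it needs a $C^1$ boundary, see \cite{AL}. Ground states in $\R^N$ are studied in \cite{DPR,SZ}. Damascelli and Sciunzi \cite{DS1} covered every $p>1$ when $f$ is positive; see also \cite{Sc}. For $p>2$ and sign-changing $f$ there are nonsymmetric solutions, obtained by placing bumps on a flat part of the graph \cite{KS,Br}. For variational problems, Brock's continuous symmetrization \cite{Br} yields a local form of symmetry.

For quasilinear systems, all the moving plane results that we know rely on the sign of the nonlinearities. Systems of two equations are considered in \cite{Az,MSS,MRS}. The starting point of the present work is the paper of Esposito, Merch\'an and Montoro \cite{EMM}, which treats $m$ equations
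\[
-\Delta_{p_i}u_i+a_i(u_i)|\n u_i|^{q_i}=f_i(u),\qquad f_i>0,\qquad q_i=\max\{1,p_i-1\},
\]
in smooth domains. Singular solutions are studied in \cite{BEMV}, and critical systems in $\R^N$ in \cite{BELS,CDL}. Positivity is used to show that the critical sets have measure zero and do not enclose any region. It is also assumed in the strong comparison principles of \cite{DS2} and in their recent extension to $p>3/2$ by Le \cite{Le}.

We work under the following hypotheses, denoted by $(hp)$.
\begin{itemize}
\item[$(i)$] $f_i(x,s,t)=F_i(x,s,t)-h_i(s_i)$, where $F_i$ is Lipschitz continuous on bounded subsets of $\R^N\times[0,\infty)^m\times[0,\infty)$, and $h_i$ is continuous and nondecreasing on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$.
\item[$(ii)$] $f_i$ is nondecreasing in $s_j$ for every $j\ne i$ (cooperativity).
\end{itemize}
The term $h_i$, which may be zero, is there to include absorptions such as $u_i^{p_i-1}$. Our main result is the following.

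\begin{theorem}\label{main1}
Assume $(hp)$. Let $\Omega$ be convex in the $x_1$-direction and symmetric with respect to $\{x_1=0\}$, and let each $f_i$ be even in $x_1$ and nondecreasing in $x_1$ for $x_1<0$. Let $u$ be a solution to \eqref{S}. For those indices $i$, if any, such that $p_i>2$, assume that
\begin{equation}\label{ND}
\inf_{x\in\Omega}\big(|\n u_i(x)|+|f_i(x,u(x),0)|\big)>0.
\end{equation}
Then, for every $i$,
\[
u_i(x_1,x')=u_i(-x_1,x')\ \text{ in }\Omega,\qquad
\frac{\pa u_i}{\pa x_1}\ge0\ \text{ in }\Omega_0=\Omega\cap\{x_1<0\}.
\]
If in addition the $f_i$ do not depend on $x$, the following hold.
\begin{enumerate}
\item If $\Omega$ is of class $C^1$ and its outer normal $n$ satisfies $n_1<0$ on $\pa\Omega\cap\{x_1<0\}$, then $\pa u_i/\pa x_1>0$ in $\Omega_0$ whenever $p_i\le2$.
\item If $\Omega=B_R(0)$, then every $u_i$ is radial and $u_i'(r)<0$ for $0<r<R$.
\end{enumerate}
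\end{theorem}

Thus, if all $p_i\le2$, the theorems of Troy and of Berestycki and Nirenberg extend to \eqref{S} with no sign condition. Even for a single equation, this goes beyond \cite{DP}, since it allows nonsmooth domains, first order terms and dependence on $x$. In the setting of \cite{EMM}, condition \eqref{ND} follows from $f_i>0$ and Hopf's lemma, so the symmetry statement of that paper is a special case. The condition in (1) holds for strictly convex $C^1$ domains. If such a domain is symmetric in all the coordinate directions, the origin is therefore the only critical point of $u_i$ when $p_i\le2$. This was obtained in \cite{DS2,Le} for one equation with $f>0$ and $p>3/2$.

Our method also applies to ground states, where sign-changing nonlinearities arise naturally.

\begin{theorem}\label{main2}
Let $1<p_i<2$ for every $i$, and let the $f_i$ satisfy $(hp)$ and be independent of $x$. Assume also the following.
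\begin{itemize}
\item[$(iii)$] There are $\sigma>0$ and a matrix $M$, with $M_{ij}\ge0$ for $i\neq j$ and with all eigenvalues of negative real part, such that
\[
f_i(s,t)-f_i(s',t)\le\sum_jM_{ij}(s_j-s_j')
\]
whenever $0\le t\le\sigma$ and $0<s_j'\le s_j\le\sigma$ for all $j$.
\item[$(iv)$] For every nonempty proper subset $I$ of $\{1,\dots,m\}$ there are $i\in I$ and $j\notin I$ such that $f_i$ is strictly increasing in $s_j$ on $(0,\infty)^m\times[0,\infty)$.
\end{itemize}
Let $u_i\in C^1(\R^N)$ be positive functions with bounded gradient such that
\[
-\Delta_{p_i}u_i=f_i(u,|\n u_i|)\ \text{ in }\R^N,\qquad u_i(x)\to0\ \text{ as }|x|\to\infty.
\]
Then all the $u_i$ are radial about the same point, and $u_i'(r)<0$ for $r>0$.
\end{theorem}

No integrability or decay rate is assumed. Conditions $(iii)$ and $(iv)$ are modelled on those of \cite{BS}. Condition $(iii)$ is automatic for the systems
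\[
-\Delta_{p_i}u_i+u_i^{p_i-1}=F_i(u,|\n u_i|),
\]
because the derivative of $s^{p_i-1}$ tends to $+\infty$ as $s\to0^+$.

The last theorem shows that \eqref{ND} cannot be dropped, even at one point.

\begin{theorem}\label{main3}
Let $p>2$, $1<q\le p/2$ and $B=B_1(0)$. There is $a_0>0$ such that, for every $a\ge a_0$ and every $x_0$ with $|x_0|\le1/2$, the problem
\begin{equation}\label{ex}
-\Delta_pu=a|\n u|^q+u-1\ \text{ in }B,\qquad u=0\ \text{ on }\pa B,
\end{equation}
has a solution $u\in C^1(\ov B)$ with $u(x_0)=1$ and $0<u<1$ in $B\setminus\{x_0\}$. Its critical set has measure zero.
\end{theorem}

For $x_0\neq0$ this solution is not radial, although $|\n u|+|u-1|$ vanishes only at $x_0$. Unlike the examples of \cite{KS,Br}, it has no flat part. By adding decoupled equations we see that \emph{the symmetry statement of Theorem \ref{main1} holds for all nonlinearities, without \eqref{ND}, if and only if $\max_ip_i\le2$}. We do not decide whether flat parts are the only obstruction to symmetry for nonvariational systems with $p_i>2$ and no first order terms.

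Let us describe the new ingredient. When $p<2$, a moving plane can only be stopped by a connected component $\cC$ of $\{\n u_i\ne0\}$ on which $u_i$ coincides with its reflection \cite{Da,DP}. In \cite{DS1,EMM} such components are excluded by computing the \emph{divergence} of the flux on $\cC$, and this needs a source of one sign. We compute instead the \emph{curl} of $\chi_{\cC}\n u_i$, which vanishes. Hence this field is the gradient of a function that solves an equation of its own, across the irregular set $\pa\cC$. As in \cite{DP}, we then apply the maximum principle inside or outside $\cC$, according to the sign of the source. Only one direction and one equation are involved at a time.

Section \ref{prel} contains preliminary results and a weak comparison principle. In Section \ref{crit} we study the critical set of monotone solutions. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections \ref{sec1}, \ref{sec2} and \ref{sec3}.

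\section{Preliminaries}\label{prel}

We write $x=(x_1,x')$ and $\pa_j=\pa/\pa x_j$. The Lebesgue measure is $\cL$, the characteristic function of a set $E$ is $\chi_E$, and the critical set of a $C^1$ function $v$ is $Z_v=\{\n v=0\}$. The letters $c,C$ stand for positive constants that may change from line to line. Differential inequalities are meant in the weak sense, and inequalities between vectors are meant componentwise. For $|\eta|+|\eta'|>0$ one has (see \cite{Da})
\begin{equation}\label{vec}
\begin{split}
(|\eta|^{p-2}\eta-|\eta'|^{p-2}\eta')\cdot(\eta-\eta')&\ge c(|\eta|+|\eta'|)^{p-2}|\eta-\eta'|^2,\\
\big||\eta|^{p-2}\eta-|\eta'|^{p-2}\eta'\big|&\le C(|\eta|+|\eta'|)^{p-2}|\eta-\eta'|.
\end{split}
\end{equation}
We denote by $A(\eta)$ the Jacobian matrix of $\eta\mapsto|\eta|^{p-2}\eta$ at $\eta\neq0$. It is symmetric, with eigenvalues $|\eta|^{p-2}$ and $(p-1)|\eta|^{p-2}$.

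\begin{theorem}[See \cite{Di,To} and \cite{CM}]\label{reg}
Let $v\in C^1(O)$ solve $-\Delta_pv=g$ in an open set $O$, with $p>1$ and $g\in L^\infty_\loc(O)$. Then $v\in C^{1,\alpha}_\loc(O)$ for some $\alpha>0$, with interior estimates depending only on $N$, $p$ and the bounds for $v$ and $g$. Moreover
\[
V:=|\n v|^{p-2}\n v\in W^{1,2}_\loc(O;\R^N).
\]
\end{theorem}

Since $\diver V=-g$ and $DV=0$ a.e.\ in $\{V=0\}$, it follows, as in \cite{Lou}, that
\begin{equation}\label{lou}
g=0\quad\text{a.e.\ in }Z_v.
\end{equation}
We have $\n v=|V|^{\frac{2-p}{p-1}}V$. Hence $v\in W^{2,2}_\loc(O\setminus Z_v)$, and $\pa_jV=A(\n v)\n\pa_jv$ a.e.\ in $O\setminus Z_v$. If $p\le2$, then $\n v$ is a $C^1$ function of $V$, so that $v\in W^{2,2}_\loc(O)$.

\begin{theorem}[See {\cite[Theorem 8.18]{GT}}, \cite{Tr} and \cite{Va}]\label{smp}
Let $v\ge0$ be continuous in a connected open set $O$.
\begin{enumerate}
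\item Suppose that $v\in W^{1,2}_\loc(O)$ and $-\diver(\mathcal A\n v)\ge-C(v+|\n v|)$, with $\mathcal A(x)$ measurable, bounded and uniformly elliptic. Then $v>0$ or $v\equiv0$.
\item The same alternative holds if $v\in C^1(O)$ and $-\Delta_pv\ge-C(v^{p-1}+|\n v|^{p-1})$.
\item If $O$ is a ball, $v\in C^1(\ov O)$, $v\not\equiv0$ and $-\Delta_pv\ge0$, then $\n v\neq0$ at every point of $\pa O$ where $v=0$.
\end{enumerate}
\end{theorem}

In (1) and (2) it is enough that the hypotheses hold locally. In particular, if $p\le2$, statement (2) applies when $-\Delta_pv\ge-C(v+|\n v|)$ locally.

In the rest of this section $(hp)$ holds, and $u$ is a solution to \eqref{S} that satisfies \eqref{ND} whenever $p_i>2$. The next lemma is a variant of the weighted Poincar\'e inequality of \cite{DS1}, and it is proved by the same type of test functions. The additional weight on the left-hand side will control an arbitrary Lipschitz first order term.

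\begin{lemma}[Weighted Poincar\'e inequality]\label{poinc}
Let $p_i\ge2$. Then $|\n u_i|^{2-p_i}\in L^1_\loc(\Omega)$. Moreover, for every $\e>0$ there is $\delta>0$ such that
\[
\int_\Omega(1+|\n u_i|^{2-p_i})\varphi^2\le\e\int_\Omega|\n u_i|^{p_i-2}|\n\varphi|^2
\]
for every $\varphi\in W^{1,2}_0(\Omega)$ with $\cL(\{\varphi\ne0\})\le\delta$.
\end{lemma}

\begin{proof}
The case $p_i=2$ is classical. Let $p=p_i>2$, and set $v=u_i$, $t=|\n v|$ and $g=f_i(x,u,t)$. By \eqref{ND} there is $\mu>0$ such that $|g|\ge\mu$ wherever $t\le\mu$. In particular $\cL(Z_v)=0$, by \eqref{lou}.

In $\Omega\setminus Z_v$ we have $g\in W^{1,2}_\loc$. Since $F_i$ is Lipschitz and $h_i$ is nondecreasing,
\[
\n g\cdot\n v\le Ct(1+|D^2v|).
\]
In the same set, $-\diver(A\n\pa_jv)=\pa_jg$ with $A=A(\n v)$.

For $\tau>0$ put $\theta(t)=t^{-1/2}(1-\tau/t)^+$, so that $t\theta'\ge-\theta/2$. Given $\varphi\in C_c^\infty(\Omega)$, we test with $\theta(t)\varphi^2\pa_jv$, which has compact support in $\Omega\setminus Z_v$, and sum over $j$. Writing $\Sigma=\sum_jA\n\pa_jv\cdot\n\pa_jv$, we get
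\[
\int\varphi^2\big(\theta\Sigma+t\theta'A\n t\cdot\n t\big)
=-2\int\theta t\varphi\,A\n t\cdot\n\varphi+\int\theta\varphi^2\,\n g\cdot\n v .
\]
Now $A\n t\cdot\n t\le\Sigma$ by the Cauchy--Schwarz inequality, and $\Sigma\ge t^{p-2}|D^2v|^2$. Young's inequality therefore gives
\[
\int\theta t^{p-2}|D^2v|^2\varphi^2\le C\int\theta t^p|\n\varphi|^2+C\int\theta(t+t^{4-p})\varphi^2 .
\]
By the equation, $|g|\le Ct^{p-2}|D^2v|$, so the left-hand side is at least $c\int\theta t^{2-p}g^2\varphi^2$. Where $t$ is small we have $|g|\ge\mu$, and the term $t^{4-p}$ can be absorbed. Where $t$ is bounded away from zero, $\theta t^{2-p}$ and $\theta t^{4-p}$ are bounded. Finally, $\theta t\le C$ and $\theta t^p\le Ct^{p-2}$. Letting $\tau\to0$ we obtain
\begin{equation}\label{hardy}
\int t^{\frac32-p}\varphi^2\le C(E+P),\qquad E:=\int t^{p-2}|\n\varphi|^2,\quad P:=\int\varphi^2 .
\end{equation}
By density and Fatou's lemma this holds for $\varphi\in W_0^{1,2}(\Omega)$. It also gives the first assertion.

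Let $H=\int t^{2-p}\varphi^2$. Since $t^{2-p}\le\gamma^{1/2}t^{\frac32-p}+\gamma^{2-p}$ for every $\gamma>0$, we have
\begin{equation}\label{interp}
H\le C\gamma^{1/2}(E+P)+\gamma^{2-p}P .
\end{equation}
Suppose that $\cL(\{\varphi\ne0\})\le\delta$. The $L^1$ Sobolev inequality for $\varphi^2$ and \eqref{interp} with $\gamma=1$ give
\[
P\le C\delta^{1/N}\int|\varphi||\n\varphi|\le C\delta^{1/N}H^{1/2}E^{1/2}\le C\delta^{1/N}(E+P).
\]
So $P\le C\delta^{1/N}E$ for small $\delta$. We conclude from \eqref{interp}, choosing first $\gamma$ and then $\delta$ small.
\end{proof}

We now fix the notation for the moving plane method:
\[
\Omega_\lambda=\Omega\cap\{x_1<\lambda\},\qquad x_\lambda=(2\lambda-x_1,x'),\qquad u_{i,\lambda}(x)=u_i(x_\lambda),
\]
and $u_\lambda=(u_{1,\lambda},\dots,u_{m,\lambda})$. We call $\lambda_*$ \emph{admissible} if, for all $\lambda\le\lambda_*$, all $x\in\Omega_\lambda$ and all $i$,
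\begin{equation}\label{adm}
x_\lambda\in\Omega\qquad\text{and}\qquad f_i(x,\cdot,\cdot)\le f_i(x_\lambda,\cdot,\cdot).
\end{equation}
In that case, for $\lambda\le\lambda_*$,
\begin{equation}\label{refl}
-\Delta_{p_i}u_{i,\lambda}\ge f_i(x,u_\lambda,|\n u_{i,\lambda}|)\quad\text{in }\Omega_\lambda .
\end{equation}
In $\Omega_\lambda$ we set
\[
W_i=(u_i-u_{i,\lambda})^+,\qquad D_i=\{W_i>0\},\qquad\rho_i=(|\n u_i|+|\n u_{i,\lambda}|)^{p_i-2},
\]
and
\[
E_i=\int_{\Omega_\lambda}\rho_i|\n W_i|^2,\qquad
\mathcal M_i(\lambda)=
\begin{cases}
\displaystyle\int_{D_i}\rho_i^{-N/2}&\text{if }p_i<2,\\[2mm]
\cL(D_i)&\text{if }p_i\ge2.
\end{cases}
\]
The integrand of $E_i$ is taken to be zero where $\n W_i=0$. If $p_i<2$, then $\rho_i^{-1}$ is bounded and vanishes where both gradients vanish. The idea of exploiting this in a comparison principle is due to Damascelli \cite{Da}.

\begin{proposition}[Weak comparison principle]\label{wcp}
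Let $\lambda_*$ be admissible. There is $\delta>0$ such that, if $\lambda\le\lambda_*$ and $\mathcal M_i(\lambda)\le\delta$ for every $i$, then $u\le u_\lambda$ in $\Omega_\lambda$.
\end{proposition}

\begin{proof}
The function $W_i$ has bounded gradient and vanishes continuously on $\pa\Omega_\lambda$. So it is an admissible test function, and we extend it by zero. Let $W=(W_1,\dots,W_m)$. In $D_i$ we have $u-W\le u_\lambda$, with equality in the $i$-th component. Hence, by $(hp)$,
\begin{equation}\label{diff}
\begin{split}
f_i(x,u,|\n u_i|)&-f_i(x,u_\lambda,|\n u_{i,\lambda}|)\\
&\le C|\n W_i|+f_i(x,u,|\n u_i|)-f_i(x,u-W,|\n u_i|)\\
&\le C|\n W_i|+C\sum_jW_j\qquad\text{in }D_i.
\end{split}
\end{equation}
We test the equation for $u_i$ and \eqref{refl} with $W_i$ and subtract. By \eqref{vec} and Young's inequality,
\begin{equation}\label{energy}
E_i\le C\sum_j\int(1+\rho_j^{-1})W_j^2 .
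\end{equation}
If $p_j<2$, the Sobolev and H\"older inequalities with $r=2N/(N+2)$ give
\begin{equation}\label{sob}
\int W_j^2\le C\Big(\int|\n W_j|^r\Big)^{2/r}\le C\Big(\int_{D_j}\rho_j^{-N/2}\Big)^{2/N}E_j .
\end{equation}
If $p_j\ge2$, then $\rho_j\ge|\n u_j|^{p_j-2}$ and Lemma \ref{poinc} applies. Thus, for $\delta$ small and independent of $\lambda$, \eqref{energy} yields $\sum_iE_i\le\frac12\sum_iE_i$. The $E_i$ are finite, so $W\equiv0$.
\end{proof}

We end the section with two partial forms of the strong comparison principle. The first is classical \cite{Da}, and it is purely local.

\begin{lemma}\label{scp}
Let $\lambda_*$ be admissible and $\lambda\le\lambda_*$. Suppose that $u\le u_\lambda$ in $\Omega_\lambda$, and set $w_i=u_{i,\lambda}-u_i$.
\begin{enumerate}
\item If $w_i$ vanishes at a point of $\Omega_\lambda\setminus Z_{u_i}$, then it vanishes near that point.
\item If $p_i\ge2$, then $\n\log(w_i+\e)$ is bounded in $L^1_\loc(\Omega_\lambda)$ as $\e\to0^+$.
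\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{refl} and $(hp)$, locally in $\Omega_\lambda$,
\begin{equation}\label{super}
-\Delta_{p_i}u_{i,\lambda}+\Delta_{p_i}u_i\ge-C(w_i+|\n w_i|).
\end{equation}
At the point in (1) we have $\n u_{i,\lambda}=\n u_i\ne0$. Near it, the left-hand side of \eqref{super} equals $-\diver(\mathcal A\n w_i)$, where $\mathcal A=\int_0^1A(\n u_i+\tau\n w_i)\,d\tau$ is uniformly elliptic. So (1) follows from Theorem \ref{smp}(1).

To prove (2), test \eqref{super} with $\zeta^2/(w_i+\e)$, where $\zeta\in C_c^\infty(\Omega_\lambda)$. By \eqref{vec} and Young's inequality,
\[
\int\rho_i|\n\log(w_i+\e)|^2\zeta^2\le C\int\rho_i|\n\zeta|^2+C\int(1+\rho_i^{-1})\zeta^2 .
\]
Here $\rho_i$ is bounded, and $\rho_i^{-1}\in L^1_\loc$ by Lemma \ref{poinc}. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{The critical set of monotone solutions}\label{crit}

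Throughout this section the exponent is at most $2$. We first show that each component of the noncritical set carries a solution of its own.

\begin{lemma}\label{cut}
Let $O$ be a convex open set and $1<p\le2$. Let $v\in C^1(O)$ solve $-\Delta_pv=g\in L^\infty_\loc(O)$, and let $\cC$ be a connected component of $O\setminus Z_v$. Then there is $U\in C^1(O)$ such that
\[
\n U=\chi_\cC\n v,\qquad-\Delta_pU=\chi_\cC\,g\qquad\text{in }O.
\]
\end{lemma}

\begin{proof}
Let $y$ be any scalar component of $\n v$ or of $V=|\n v|^{p-2}\n v$. It is continuous, belongs to $W^{1,2}_\loc(O)$, and vanishes on $O\cap\pa\cC$. In particular $\chi_\cC y$ is continuous.

The function $y_\e=(|y|-\e)^+\operatorname{sign}y$ vanishes in a neighbourhood of $O\cap\pa\cC$. Therefore $\chi_\cC y_\e\in W^{1,2}_\loc(O)$, with gradient $\chi_\cC\chi_{\{|y|>\e\}}\n y$. Let $\e\to0$ and recall that $\n y=0$ a.e.\ in $\{y=0\}$. We obtain
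\[
\n(\chi_\cC y)=\chi_\cC\n y\quad\text{in the sense of distributions in }O.
\]
So the continuous field $\chi_\cC\n v$ has the symmetric distributional Jacobian $\chi_\cC D^2v$. Since $O$ is convex, it is the gradient of some $U\in C^1(O)$. Finally $|\n U|^{p-2}\n U=\chi_\cC V$, and $\diver(\chi_\cC V)=\chi_\cC\diver V=-\chi_\cC g$.
\end{proof}

The following proposition is the main step of the paper. It makes no assumption on the sign of the source or on the measure of the critical set.

\begin{proposition}\label{key}
Let $1<p\le2$ and $Q=(\alpha,\beta)\times B'$, where $B'$ is an open ball of $\R^{N-1}$. Let $v\in C^1(\ov Q)$ solve
\[
-\Delta_pv=G(x,v,|\n v|)\quad\text{in }Q,
\]
where $G$ is Lipschitz continuous on $\ov Q\times[\min v,\max v]\times[0,\max|\n v|]$. Assume that $v$ and, for every $s$, the function $G(\cdot,s,0)$ are nondecreasing in $x_1$. Then the closure of every connected component of $Q\setminus Z_v$ meets the base $\{\alpha\}\times\ov{B'}$.
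\end{proposition}

\begin{proof}
Suppose that a component $\cC$ is disjoint from the slab $S=Q\cap\{x_1<\alpha+\delta\}$ for some $\delta>0$. Let $U$ be given by Lemma \ref{cut}. It is constant in $S$, and we normalize it to be zero there. Since $0\le\pa_1U\le\pa_1v$, both $U$ and $v-U$ are nondecreasing in $x_1$. In particular $U\ge0$ and $\min v\le v-U\le\max v$. Moreover $\n(v-U)=0$ in $\cC$, so for some $\ell\in[\min v,\max v]$ we have
\begin{equation}\label{level}
v=U+\ell\quad\text{in }Q\cap\ov\cC .
\end{equation}

\smallskip
\noindent{\sc Case 1:} $G(x,\ell,0)\ge0$ for every $x\in\cC$. Then
\[
-\Delta_pU=\chi_\cC\,G(x,\ell+U,|\n U|)\ge-C(U+|\n U|)\quad\text{in }Q .
\]
As $U=0$ in $S$, Theorem \ref{smp}(2) gives $U\equiv0$. This is impossible, because $\n U\ne0$ in $\cC$.

\smallskip
\noindent{\sc Case 2:} $G(y,\ell,0)<0$ for some $y\in\cC$. Choose $r<\delta/2$ such that $\ov{B_r(y)}\subset\cC$ and $G(\cdot,\ell,0)<0$ in $\ov{B_r(y)}$. Consider the balls
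\[
B^\tau=B_r((\tau,y')),\qquad\alpha+\delta/2\le\tau\le y_1,
\]
whose closures lie in $Q$. They are translates of $B_r(y)$ to the left, and $v-U=\ell$ in $\ov{B_r(y)}$. By monotonicity in $x_1$,
\begin{equation}\label{shadow}
v-U\le\ell\quad\text{and}\quad G(\cdot,\ell,0)<0\qquad\text{in every }\ov{B^\tau}.
\end{equation}
The first of these closed balls lies in $S$ and the last one in $\cC$. Let $\tau_0$ be the smallest $\tau$ for which $\ov{B^\tau}$ meets $\ov\cC$. The union of the balls $B^\tau$ with $\tau<\tau_0$ is connected, meets $S$, is disjoint from $\ov\cC$, and contains $B^{\tau_0}$. Hence $U=0$ in $\ov{B^{\tau_0}}$, and $v\le\ell$ there by \eqref{shadow}.

Let $x_0\in\ov{B^{\tau_0}}\cap\ov\cC$. Then $x_0\in\pa B^{\tau_0}\cap\pa\cC$, so $\n v(x_0)=0$. Also $v(x_0)=\ell$, by \eqref{level}. By \eqref{shadow} and continuity,
\[
-\Delta_p(\ell-v)=-G(x,v,|\n v|)>0
\]
in a small ball contained in $B^{\tau_0}$ and having $x_0$ on its boundary. In this ball $\ell-v$ is nonnegative and not identically zero. Theorem \ref{smp}(3) gives $\n v(x_0)\ne0$, a contradiction.
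\end{proof}

We shall apply Proposition \ref{key} to $v=u_i$, with
\begin{equation}\label{G}
G(x,s,t)=f_i\big(x,u_1(x),\dots,u_{i-1}(x),s,u_{i+1}(x),\dots,u_m(x),t\big).
\end{equation}
By $(hp)$, this function is locally Lipschitz for $s>0$. It is nondecreasing in $x_1$ in any cylinder where $f_i$ and all the $u_j$ are nondecreasing in $x_1$.

If the solution is monotone in a whole cone of directions, a power of its derivative satisfies a uniformly elliptic inequality. This leads to strict monotonicity.

\begin{lemma}\label{cone}
Assume $(hp)$, with the $f_j$ independent of $x$, and let $u$ be a positive $C^1$ solution of the equations in \eqref{S} in a ball $O$. Suppose that $\pa_1u_j\ge0$ in $O$ for all $j$. If $p_i\le2$ and $|\n u_i|\le K\pa_1u_i$ in $O$ for some constant $K$, then either $\pa_1u_i>0$ in $O$ or $\pa_1u_i\equiv0$ in $O$.
\end{lemma}

\begin{proof}
Put $p=p_i$, $z=\pa_1u_i$, $y=z^{p-1}$ and $V=|\n u_i|^{p-2}\n u_i$. We may assume $K>1$. Then $y=\Psi(V)$, where $\Psi(\eta)=|\eta|^{2-p}\eta_1^{p-1}$ is Lipschitz on the cone $\{|\eta|\le K\eta_1\}$, in which $V$ takes its values. So $y\in W^{1,2}_\loc(O)$.

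Define $\mathcal A=(p-1)^{-1}z^{2-p}A(\n u_i)$ where $z>0$, and $\mathcal A=I$ elsewhere. This matrix is bounded and uniformly elliptic, because $z\le|\n u_i|\le Kz$. We have $\pa_1V=\mathcal A\n y$ a.e.; indeed both sides vanish a.e.\ in $\{z=0\}$.

The source $g=f_i(u,|\n u_i|)$ belongs to $W^{1,2}_\loc(O)$. Taking difference quotients and using cooperativity, we find $\pa_1g\ge-C(z+|\n z|)$ locally. Since $z=y^{1/(p-1)}$ and $1/(p-1)\ge1$, we get, locally,
\[
-\diver(\mathcal A\n y)=\pa_1g\ge-C(y+|\n y|).
\]
The assertion follows from Theorem \ref{smp}(1).
\end{proof}

\section{Symmetry results for solutions to \eqref{S}: Proof of Theorem \ref{main1}}\label{sec1}

We begin with a monotonicity statement in which $\Omega$ need not be symmetric.

\begin{proposition}\label{mono}
Assume $(hp)$, and let $u$ be a solution to \eqref{S} satisfying \eqref{ND} whenever $p_i>2$. If $\lambda_*$ is admissible, then $u\le u_\lambda$ in $\Omega_\lambda$ for every $\lambda\le\lambda_*$. In particular $\pa_1u_i\ge0$ in $\Omega_{\lambda_*}$ for every $i$.
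\end{proposition}

\begin{proof}
We may suppose that $\Omega_{\lambda_*}\ne\emptyset$. Let
\[
\bar\lambda=\sup\{\lambda\le\lambda_*:\ u\le u_\mu\text{ in }\Omega_\mu\text{ for all }\mu\le\lambda\}.
\]
Since $\mathcal M_i(\lambda)\le C\cL(\Omega_\lambda)$, Proposition \ref{wcp} gives $\bar\lambda>\inf_\Omega x_1$. By continuity, $w_i:=u_{i,\bar\lambda}-u_i\ge0$ in $\Omega_{\bar\lambda}$. All the $u_j$ are nondecreasing in $x_1$ in $\Omega_{\bar\lambda}$, and so are the $f_j$, by \eqref{adm}. Suppose, for a contradiction, that $\bar\lambda<\lambda_*$.

\smallskip
\noindent{\sc Claim:} \emph{If $p_i<2$, then $w_i>0$ in $\Omega_{\bar\lambda}\setminus Z_{u_i}$. If $p_i\ge2$, then $w_i>0$ a.e.\ in $\Omega_{\bar\lambda}$.}

\smallskip
Fix $y\in\Omega_{\bar\lambda}$. By \eqref{adm}, the line through $y$ parallel to $e_1$ meets $\Omega_{\bar\lambda}$ in a segment $(b,\bar\lambda)\times\{y'\}$, with $(b,y')\in\pa\Omega$. The point $(2\bar\lambda-b,y')$ lies in $\Omega$. Indeed, for small $\e>0$ it is the reflection of $(b+2\e,y')$ in the plane $\{x_1=\bar\lambda+\e\}$, and $\bar\lambda+\e\le\lambda_*$. Hence $w_i(b,y')>0$. We can therefore find a cylinder $Q=(\alpha,\beta)\times B'$ with
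\begin{equation}\label{base}
y\in Q,\qquad\ov Q\subset\Omega_{\bar\lambda},\qquad w_i>0\ \text{ on }\{\alpha\}\times\ov{B'} .
\end{equation}

Let $p_i<2$, and suppose that $\n u_i(y)\ne0$ and $w_i(y)=0$. By Lemma \ref{scp}(1), $w_i$ vanishes on the component $\cC$ of $Q\setminus Z_{u_i}$ containing $y$. By Proposition \ref{key}, applied with $G$ as in \eqref{G}, the set $\ov\cC$ meets the base of $Q$. This contradicts \eqref{base}.

Let $p_i\ge2$. We integrate $\pa_1\log(w_i+\e)$ along segments issuing from the base of $Q$. By \eqref{base} and Lemma \ref{scp}(2), $\log(w_i+\e)$ is bounded in $L^1(Q)$ as $\e\to0^+$. So $w_i>0$ a.e.\ in $Q$. Countably many such cylinders cover $\Omega_{\bar\lambda}$, and the Claim follows.

\smallskip
Now let $\lambda\downarrow\bar\lambda$. A point $x$ with $x_1>\bar\lambda$ is eventually outside $D_i$. The same is true of a point $x\in\Omega_{\bar\lambda}$ with $w_i(x)>0$. If $p_i\ge2$, this accounts for almost every point of $\Omega$.

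If $p_i<2$ and $x\in\Omega_{\bar\lambda}$ is a zero of $w_i$, then $\n u_i(x)=0$ by the Claim. Also $\n u_{i,\bar\lambda}(x)=0$, because $x$ is a minimum point of $w_i$. Hence $\rho_i^{-1}(x)\to0$.

By dominated convergence, $\mathcal M_i(\lambda)\to0$ for every $i$. Proposition \ref{wcp} then gives $u\le u_\lambda$ in $\Omega_\lambda$ for all $\lambda>\bar\lambda$ close to $\bar\lambda$. This contradicts the definition of $\bar\lambda$. Therefore $\bar\lambda=\lambda_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The value $\lambda_*=0$ is admissible. Proposition \ref{mono}, applied to $u$ and to $u(-x_1,x')$, gives symmetry and monotonicity. From now on the $f_i$ do not depend on $x$, so Proposition \ref{mono} can be used in any direction.

\smallskip
\emph{Proof of (1).} Fix $\lambda<0$. We show that $\lambda$ is admissible for every unit vector $\nu$ close to $e_1$. If not, there are $\nu_k\to e_1$, $\mu_k\le\lambda$ and $x^k\in\Omega$, with $x^k\cdot\nu_k<\mu_k$, such that the reflection of $x^k$ in $\{x\cdot\nu_k=\mu_k\}$ is not in $\Omega$. Let $y^k$ be the first point of $\pa\Omega$ on the segment from $x^k$ to this reflection. Then
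\[
n(y^k)\cdot\nu_k\ge0,\qquad(x^k+y^k)\cdot\nu_k\le2\lambda .
\]
Along a subsequence we obtain limits $x\in\ov\Omega$ and $y\in\pa\Omega$ with $x'=y'$, $n_1(y)\ge0$ and $x_1+y_1<0$. The hypothesis on $n$ gives $0\le y_1<-x_1$. It also gives $x+\e e_1\in\Omega$ for small $\e>0$. By the symmetry of $\Omega$ and its convexity in the $x_1$-direction, $y\in\Omega$, a contradiction.

By Proposition \ref{mono}, each point of $\Omega_0$ is thus the centre of a ball in which $\pa_\nu u_j\ge0$ for all $j$ and all $\nu$ near $e_1$. In that ball $|\n u_i|\le K\pa_1u_i$ for some $K$. If $p_i\le2$, Lemma \ref{cone} shows that $\{\pa_1u_i=0\}$ is open and closed in $\Omega_0$. If this set contained a point $y$, it would contain the whole segment parallel to $e_1$ that joins $\pa\Omega$ to $y$ from the left. Then $u_i(y)=0$, which is false.

\smallskip
\emph{Proof of (2).} Using all directions, we see that the $u_i$ are radial and radially nonincreasing. If $p_i\le2$, then $u_i'<0$ in $(0,R)$ by (1). Let $p_i>2$. The function $r^{N-1}|u_i'|^{p_i-2}u_i'$ is nonpositive and of class $C^1$ in $(0,R)$, with derivative $-r^{N-1}f_i(u,|u_i'|)$. At a zero of $u_i'$ it would have a maximum, so $f_i(u,0)$ would vanish there. This is excluded by \eqref{ND}.
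\end{proof}

\section{Symmetry results in the whole space: Proof of Theorem \ref{main2}}\label{sec2}

We keep the notation of Section \ref{prel} with $\Omega=\R^N$, so that $\Omega_\lambda$ is a half-space. By Theorem \ref{reg}, $\n u_i$ is uniformly continuous. Since $u_i\to0$ at infinity, we also have $\n u_i\to0$ at infinity. The first lemma replaces the smallness of the domain.

\begin{lemma}\label{ext}
There are $R,C>0$ such that, for every $\lambda\in\R$,
\begin{equation}\label{extest}
\sum_iE_i\le C\int_{\Omega_\lambda\cap B_R}|W|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By $(iii)$, $-M$ is a nonsingular $M$-matrix. Hence (see \cite[Chapter 6]{BP}) there are $\xi,\omega\in(0,\infty)^m$ and $\kappa>0$ such that
\[
M\xi\le0,\qquad\sum_{i,j}\omega_iM_{ij}\eta_i\eta_j\le-\kappa|\eta|^2\quad\text{for all }\eta\in\R^m .
\]
Take $R$ so large that $u_j\le\sigma$ and $|\n u_j|\le\sigma$ outside $B_R$ for all $j$. If $x\in D_i\setminus B_R$, then
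\[
u_i(x_\lambda)<u_i(x)\le\sup_{\R^N\setminus B_R}u_i .
\]
Since $u_i$ is positive and continuous, $|x_\lambda|$ is then large when $R$ is large. As $p_i<2$, it follows that
\begin{equation}\label{far}
\sup_{D_i\setminus B_R}\rho_i^{-1}\to0\quad\text{as }R\to\infty,\text{ uniformly in }\lambda .
\end{equation}

For $k>0$, the function $W_i^k=(W_i-k\xi_i)^+$ has compact support in $\Omega_\lambda$. Where $W_i^k>0$ we have $W_i=W_i^k+k\xi_i$ and $W_j\le W_j^k+k\xi_j$ for all $j$. At such points, by $(iii)$ and $M\xi\le0$,
\[
f_i(u,|\n u_i|)-f_i(u-W,|\n u_i|)\le
\begin{cases}
\sum_jM_{ij}W_j^k&\text{outside }B_R,\\
C\sum_jW_j^k+Ck&\text{in }B_R .
\end{cases}
\]
We test the equations for $u_i$ and $u_{i,\lambda}$ with $\omega_iW_i^k$, subtract and sum over $i$. By \eqref{vec}, the first inequality in \eqref{diff} and Young's inequality,
\begin{multline*}
c\sum_i\int_{\Omega_\lambda}\rho_i|\n W_i^k|^2+\kappa\int_{\Omega_\lambda\setminus B_R}|W^k|^2\\
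\le C_0\sum_i\int_{\Omega_\lambda\setminus B_R}\rho_i^{-1}(W_i^k)^2+C\int_{\Omega_\lambda\cap B_R}\big(|W^k|^2+k^2\big),
\end{multline*}
where $C_0$ is independent of $R$, $k$ and $\lambda$. By \eqref{far} we can fix $R$ so that the first term on the right is absorbed. Letting $k\to0$ gives \eqref{extest}, by monotone convergence.
\end{proof}

\begin{lemma}\label{conn}
Suppose that $\pa_1u_j\ge0$ in $\Omega_\lambda$ for all $j$. Then, for every $i$, the set $\Omega_\lambda\setminus Z_{u_i}$ is dense in $\Omega_\lambda$ and connected.
\end{lemma}

\begin{proof}
Let $G$ be as in \eqref{G}. Suppose that $u_i$ equals a constant $\ell$ in a ball $B\subset\Omega_\lambda$. Then $G(\cdot,\ell,0)=0$ in $B$. By monotonicity, $u_i\le\ell$ and $G(\cdot,\ell,0)\le0$ in $O=\{x-\tau e_1:x\in B,\ \tau\ge0\}$. So, locally in $O$,
\[
-\Delta_{p_i}(\ell-u_i)\ge-C\big((\ell-u_i)+|\n u_i|\big).
\]
By Theorem \ref{smp}(2), $u_i\equiv\ell>0$ in $O$, which contradicts the decay of $u_i$. This proves density.

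For each component $\cC$ of $\Omega_\lambda\setminus Z_{u_i}$, let $U_\cC\in C^1(\Omega_\lambda)$ be given by Lemma \ref{cut}. Since $0\le\pa_1U_\cC\le\pa_1u_i$, the function $U_\cC(x_1,x')$ has a finite limit as $x_1\to-\infty$. This limit does not depend on $x'$, because $\n U_\cC\to0$ at infinity. We normalize it to be zero. Integrating in $x_1$, we get
\begin{equation}\label{two}
0\le U_\cC\le u_i,\qquad U_\cC+U_{\cC'}\le u_i\quad\text{for }\cC'\ne\cC .
\end{equation}

In $\cC$, the function $u_i-U_\cC$ is a nonnegative constant. If this constant were positive, $\cC$ would be bounded, by the decay of $u_i$. It would then lie in a cylinder $(\alpha,\lambda)\times B'$ at positive distance from the base, contradicting Proposition \ref{key}. So $U_\cC=u_i$ in $\cC$, for every $\cC$. By \eqref{two}, $U_\cC=0$ in every other component.

The set $\{U_\cC=u_i\}$ is nonempty and closed in $\Omega_\lambda$. Each of its points is the centre of a ball in which $U_\cC>0$. This ball meets no component other than $\cC$, so $\n(u_i-U_\cC)=0$ in it. Thus the set is also open, and $U_\cC\equiv u_i>0$ in $\Omega_\lambda$. Hence there is no other component.
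\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By \eqref{extest}, $u\le u_\lambda$ in $\Omega_\lambda$ for $\lambda\le-R$. Let
\[
\bar\lambda=\sup\{\lambda:\ u\le u_\mu\text{ in }\Omega_\mu\text{ for all }\mu\le\lambda\}.
\]
This number is finite, since $u$ is positive and tends to zero at infinity. In $\Omega_{\bar\lambda}$ we have $w_i:=u_{i,\bar\lambda}-u_i\ge0$ and $\pa_1u_i\ge0$ for all $i$. By Lemma \ref{scp}(1) and Lemma \ref{conn}, for each $i$ either $w_i\equiv0$ or $w_i>0$ in $\Omega_{\bar\lambda}\setminus Z_{u_i}$. Let $I=\{i:w_i\equiv0\}$.

Suppose that $I$ is empty. For $\bar\lambda<\lambda<\bar\lambda+1$, the box
\[
Q_\lambda=(\lambda-|\bar\lambda|-R-1,\lambda)\times(-R,R)^{N-1}
\]
has fixed size and contains $\Omega_\lambda\cap B_R$. The functions $W_i$ vanish on its face $\{x_1=\lambda\}$, so the Sobolev--Poincar\'e inequality gives, as in \eqref{sob},
\[
\int_{Q_\lambda}W_i^2\le C\Big(\int_{D_i\cap Q_\lambda}\rho_i^{-N/2}\Big)^{2/N}E_i .
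\]
The integral in parentheses tends to zero as $\lambda\downarrow\bar\lambda$, by the argument at the end of the proof of Proposition \ref{mono}. The $E_i$ are finite by \eqref{extest}, and the same estimate now forces $E_i=0$ for $\lambda$ close to $\bar\lambda$. So $W\equiv0$ for these $\lambda$, contradicting the definition of $\bar\lambda$.

Thus $I\ne\emptyset$. If $I$ were a proper subset, we could choose $i\in I$ and $j\notin I$ as in $(iv)$. The equations for $u_i=u_{i,\bar\lambda}$ give $f_i(u,|\n u_i|)=f_i(u_{\bar\lambda},|\n u_i|)$ in $\Omega_{\bar\lambda}$. Since $u\le u_{\bar\lambda}$, cooperativity and strict monotonicity in $s_j$ imply $w_j\equiv0$, a contradiction. So every $u_i$ is symmetric with respect to $\{x_1=\bar\lambda\}$.

The same argument gives, in each direction, a hyperplane of symmetry towards which $u$ is nondecreasing. Let $x_0$ be the intersection of those corresponding to the coordinate directions, so that $u(2x_0-x)=u(x)$. Every hyperplane of symmetry passes through $x_0$. Otherwise its image under $x\mapsto2x_0-x$ would be a distinct parallel one, and $u$ would be periodic. Therefore $u$ is radial about $x_0$ and radially nonincreasing.

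Finally, Lemma \ref{cone} applies near every $x\neq x_0$, in the direction of $x_0-x$. It shows that $Z_{u_i}\setminus\{x_0\}$ is open and closed in $\R^N\setminus\{x_0\}$. As $u_i$ is not constant, this set is empty.
\end{proof}

\section{Loss of symmetry for $p>2$: Proof of Theorem \ref{main3}}\label{sec3}

We use the method of sub- and supersolutions \cite{DH} in the following form. Let $\underline u\le\ov u$ be a subsolution and a supersolution in $C^1(\ov B)$ of $-\Delta_pu=F(u,\n u)$, with $\underline u\le0\le\ov u$ on $\pa B$. Suppose that $F$ is continuous and that $|F(s,\eta)|\le C(1+|\eta|^{p-1})$ for $s$ in bounded sets. Then there is a solution $u\in W_0^{1,p}(B)$ with $\underline u\le u\le\ov u$. By \cite{Li}, it belongs to $C^1(\ov B)$. This applies to \eqref{ex}, because $q\le p/2<p-1$.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\phi$ be the function which equals $1$ on $\pa B$ and is positively homogeneous of degree one about $x_0$. It is smooth away from $x_0$, and $0<\phi<1$ in $B\setminus\{x_0\}$. By Euler's identity, $\n\phi\ne0$ away from $x_0$. Set
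\[
k=\frac p{p-2},\qquad l=\frac q{q-1}.
\]
The condition $q\le p/2$ gives $l\ge k$ and $(k-1)q\le k$.

For $\gamma\ge k$, the field $|\n\phi^\gamma|^{p-2}\n\phi^\gamma$ is homogeneous of degree $(\gamma-1)(p-1)\ge\gamma+1$, and in particular it is of class $C^1$. By homogeneity we have in $B$, with constants that are uniform for $|x_0|\le1/2$,
\[
|\Delta_p\phi^k|\le C\phi^k,\qquad|\Delta_p\phi^l|\le C\phi^l,\qquad
|\n\phi^k|^q\ge c\,\phi^k,\qquad|\n\phi^l|^q\le C\phi^l .
\]

The function $\underline u=1-\phi^k$ satisfies
\[
-\Delta_p\underline u-a|\n\underline u|^q-\underline u+1\le(C-ac+1)\phi^k .
\]
So it is a subsolution for $a\ge a_0:=(C+1)/c$. For such $a$, the function $\ov u=1-\e\phi^l$ satisfies
\[
-\Delta_p\ov u-a|\n\ov u|^q-\ov u+1\ge(\e-C\e^{p-1}-Ca\e^q)\phi^l .
\]
Since $p>2$ and $q>1$, it is a supersolution for small $\e\in(0,1)$. Moreover $\underline u\le\ov u$ in $B$, and $\underline u=0<\ov u$ on $\pa B$. Hence \eqref{ex} has a solution $u\in C^1(\ov B)$ with
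\[
1-\phi^k\le u\le1-\e\phi^l .
\]
It follows that $u(x_0)=1$ and $0<u<1$ in $B\setminus\{x_0\}$. On $Z_u\setminus\{x_0\}$ the right-hand side of \eqref{ex} equals $u-1\ne0$. Therefore $\cL(Z_u)=0$, by \eqref{lou}.
\end{proof}

\end{document}
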